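\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\diag}{\mathrm{diag}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The principal symbol as a consequence of Connes' trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of McDonald, Sukochev and Zanin on the
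principal symbol and Connes' trace formula for noncommutative tori, $\SU(2)$
and Moyal planes. We compute the trace first. The answer is a faithful
functional on symbols, and this forces the symbol map to exist. On tori and
Moyal planes the computation reduces to counting lattice points, and on
$\SU(2)$ to averaging. No pseudodifferential calculus, Cwikel estimate or
earlier integration formula is assumed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the main result of McDonald, Sukochev and Zanin \cite{MSZ},
who carried the $C^*$-algebraic treatment of the principal symbol in \cite{SZ1}
over to the noncommutative torus, the group $\SU(2)$ and noncommutative
Euclidean space (the Moyal plane).

In each example a unital $C^*$-algebra $\A$ acts on a Hilbert space through a
representation $\pi_1$, and there are Riesz transforms
$R_k=D_k(-\Delta)^{-1/2}$, $1\le k\le d$. Let $\Pi$ be the $C^*$-algebra
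generated by $\pi_1(\A)$ and the $R_k$. The result has two parts. First, there
is a $*$-homomorphism
\begin{equation}\label{symbol}
 \sym:\Pi\to\A\otimes_{\min}C(\Sph^{d-1}),\qquad
 \sym(\pi_1(x))=x\otimes1,\quad \sym(R_k)=1\otimes s_k,
\end{equation}
where $s_1,\dots,s_d$ are the coordinate functions on the sphere. Second, the
following form of Connes' trace theorem \cite{Connes} holds for every continuous
normalised trace $\varphi$ on $\Lc_{1,\infty}$:
\[
 \varphi\big(T(1-\Delta)^{-d/2}\big)
 =c\,\Big(\tau\otimes\int_{\Sph^{d-1}}\Big)(\sym(T)),\qquad T\in\Pi.
\]
Here $\tau$ is the canonical trace of the example and $c>0$. On the Moyal plane,
$T$ must be multiplied on the right by an element of the Sobolev space
$W^{d,1}$.

In \cite{MSZ} the symbol is constructed first. This takes a separate injectivity
argument for each example and, for $\SU(2)$, an appendix showing that the $R_k$
generate a copy of $C(\Sph^2)$ in the Calkin algebra. The formula on the Moyal
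plane is then derived from the Cwikel estimates of \cite{LeSZ}, the integration
formula of \cite{SZ2}, and another appendix, which classifies the functionals on
$C(\Sph^{d-1})$ that are invariant under the symplectic group.

We prove both parts in full. Theorems \ref{torus thm}, \ref{su2 thm} and
\ref{plane thm} below give the existence of $\sym$ together with
\cite[Theorems 6.5, 6.8 and 6.15]{MSZ}. Two observations shorten the argument.

The first is that the trace formula implies the existence of the symbol. Once
the relevant commutators are compact, there is a homomorphism in the opposite
direction, from symbols to the Calkin algebra. The trace can be computed along
this homomorphism without knowing its kernel. The result is faithful, so the
kernel is zero.

The second concerns the Moyal plane. An element whose Fourier transform is
supported in the ball of radius $L$ becomes, on cubes of side $L$, a sum of $3^d$
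tensor products of a lattice shift with a trace class operator. This one
decomposition gives both the $\Lc_{1,\infty}$ estimate and the value of the
trace, including its dependence on the angular variable. It also gives the
constant explicitly, and allows $W^{m,1}$ in place of $W^{d,1}$ for any integer
$m>d/2$.

The closest antecedent of the second observation is \cite[Section 4]{SZ2}.
There Sukochev and Zanin use unit cubes, magnetic translations and a tensor
product formula to show that one particular operator has the same value under
all continuous normalised traces. We take this device from them. What we add is
to retain the angular factor and to let the cubes grow with $L$. Cubes and
magnetic translations are also used in \cite[Section 7]{LeSZ}, and trace ideal
estimates by cubes go back to Birman and Solomyak (see \cite[Chapter 4]{Simon}).
The averaging on $\SU(2)$ is that of \cite[Section 6.2]{MSZ}; our point is that
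it can be done before the sphere has been identified. Proving injectivity by
means of a faithful functional is a standard technique for $C^*$-algebras. For
the Dixmier trace as a functional on a noncommutative cosphere bundle, see
\cite[Section 6]{HM}.

Later work has strengthened the theorem in several directions. Closed manifolds
are treated in \cite{KSZ}, and by Ponge \cite{Ponge}, who starts from the
classical pseudodifferential calculus and its symbol sequence. Spectral
asymptotics have been obtained in the framework of \cite{MSZ} on tori
\cite{SXZ,LZ} and on Moyal planes \cite{Tian}, and through an operator-valued
pseudodifferential calculus in \cite{MXZ}. We neither use nor reprove these
results.

\section{Preliminaries}

\subsection{Notation and traces}
Let $H$ be a separable infinite-dimensional Hilbert space, and let
$q:\Lc(H)\to\Qc(H)=\Lc(H)/\Kc(H)$ be the quotient map onto the Calkin algebra.
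Schatten norms are written $\|\cdot\|_p$. We write $\int b$ for the integral of
$b$ over $\Sph^{d-1}$ with respect to surface measure, and
$\Lambda=(1-\Delta)^{1/2}$ in every example. Constants $C$ depend only on $d$,
$\theta$ and the Sobolev order $m$.

For a compact operator $T$, let $N(\lambda,T)$ be the number of singular values
$\mu(k,T)$, $k\geq 0$, which exceed $\lambda$. The ideal $\Lc_{1,\infty}$ is
defined by the quasi-norm
\[
 \|T\|_{1,\infty}=\sup_{k\ge0}\,(k+1)\mu(k,T)
 =\sup_{\lambda>0}\lambda N(\lambda,T).
\]
If $T=\sum_jT_j$ in operator norm, then
$N(\sum_j\lambda_j,T)\le\sum_jN(\lambda_j,T_j)$. Taking $\lambda_j$ proportional
to $\|T_j\|_{1,\infty}^{1/2}$ gives
\begin{equation}\label{triangle}
 \|T\|_{1,\infty}^{1/2}\le\sum_j\|T_j\|_{1,\infty}^{1/2}.
\end{equation}

A \emph{continuous trace} is a linear functional $\varphi$ on $\Lc_{1,\infty}$,
bounded for this quasi-norm, such that $\varphi(TB)=\varphi(BT)$ for
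$T\in\Lc(H)$ and $B\in\Lc_{1,\infty}$. It is \emph{normalised} if
$\varphi(J)=1$, where $J=\diag\{1/(k+1)\}_{k\ge0}$. Dixmier traces
\cite{Dixmier} are continuous and normalised, so such traces exist. The next
lemma is well known.

\begin{lem}\label{trace lemma}
Let $\varphi$ be a continuous trace and let $B\in\Lc_{1,\infty}$.
\begin{enumerate}
\item $\varphi$ vanishes on $\Lc_1$ and on $\Kc(H)B$. Hence
$q(T)\mapsto\varphi(TB)$ is a well-defined bounded functional on $\Qc(H)$.
\item If $\varphi$ is normalised, $B\ge0$ and $\lambda N(\lambda,B)\to c>0$ as
$\lambda\to0$, then $\varphi(B)=c$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The trace takes a single value $\beta$ on rank one projections. The finite
truncations of $J$ have quasi-norm $1$ and trace
$\beta(1+\frac12+\dots+\frac1n)$, so $\beta=0$. Thus $\varphi$ vanishes on the
quasi-norm closure of the finite rank operators, which contains $\Lc_1$ and
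$\Kc(H)B$.

(2) The hypothesis says that $(k+1)\mu(k,B)\to c$. So $B=W(c+K)JW^*$ with $W$ an
isometry and $K$ compact, and $\varphi(B)=\varphi((c+K)J)=c$.
\end{proof}

\subsection{Tensor products}\label{tensor section}
We use the following textbook facts \cite[Sections 6.3 and 6.4]{Murphy}. If $\A$
is a unital $C^*$-algebra and $X$ is a compact Hausdorff space, then the
algebraic tensor product $\A\otimes C(X)$ has only one $C^*$-norm, and its
completion is $\A\otimes_{\min}C(X)=C(X,\A)$. Consequently, if $\rho_1$ and
$\rho_2$ are $*$-homomorphisms from $\A$ and $C(X)$ into one $C^*$-algebra and
their ranges commute, then $x\otimes b\mapsto\rho_1(x)\rho_2(b)$ extends to a
$*$-homomorphism on $C(X,\A)$.

\subsection{Noncommutative tori and Euclidean spaces}\label{flat section}
Let $d\ge2$, let $\theta$ be a real antisymmetric $d\times d$ matrix, and let
$\Gamma$ be $\Z^d$ or $\R^d$. On $H=L_2(\Gamma)$ define unitaries\footnote{For
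$\R^d$ the exponent in \cite{MSZ} has the opposite sign. This amounts to
replacing $\theta$ by $-\theta$.}
\[
 (U(t)\xi)(u)=e^{\frac i2(t,\theta u)}\xi(u-t),\qquad t\in\Gamma,
\]
so that $U(t)U(t')=e^{\frac i2(t,\theta t')}U(t+t')$. For $f\in C_c(\Gamma)$, the
operator $U(f)=\int_\Gamma f(t)U(t)\,dt$ has integral kernel
\begin{equation}\label{kernel}
 (u,v)\mapsto f(u-v)\,e^{\frac i2(u,\theta v)}.
\end{equation}
Let $D_k$ be multiplication by $u_k$, let $-\Delta=\sum_kD_k^2$, and write
$g(\nabla)$ for multiplication by a function $g$. Let $E_r$ be multiplication by
the indicator function of $\{|u|\le r\}$.

Extend $b\in C(\Sph^{d-1})$ to $\R^d$ by $b(u)=b(u/|u|)$ and $b(0)=b(e_1)$; the
choice at $0$ has no effect modulo compact operators. Put $\pi_2(b)=b(\nabla)$
and $R_k=\pi_2(s_k)$. The $R_k$ generate $\pi_2(C(\Sph^{d-1}))$ by the
Stone--Weierstrass theorem.

\subsubsection*{The torus}
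Here $\Gamma=\Z^d$, and $\A=C(\T^d_\theta)$ is the universal $C^*$-algebra of
unitaries $u_n$, $n\in\Z^d$, which multiply as the $U(n)$ do. Its trace is given
by $\tau_\theta(u_n)=\delta_{n,0}$, and $\pi_1(u_n)=U(n)$ is the GNS
representation. The trace is faithful, because $\tau_\theta(x)1$ is the average
of $x$ under the automorphisms $u_n\mapsto e^{i(t,n)}u_n$.

\subsubsection*{Euclidean space}
Here $\Gamma=\R^d$ and, as in \cite{MSZ}, $\det\theta\ne0$. We need two classical
theorems, which are \cite[Theorems 1.50 and 1.30]{Folland} after a linear change
of variables.

By the Stone--von Neumann theorem, the von Neumann algebra
$L_\infty(\R^d_\theta)$ generated by the $U(t)$ is isomorphic to
$\Lc(L_2(\R^{d/2}))$. The trace $\tau_\theta$, the algebra $C_0(\R^d_\theta)$ and
the spaces $L_p(\R^d_\theta)$ correspond, by definition, to $\Tr$, the compact
operators and the Schatten classes. In particular
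$\|x\|\le\|x\|_{L_2}\le\|x\|_{L_1}$. We take $\A=\Cx+C_0(\R^d_\theta)$. The
representation $\pi_1$ is the inclusion, and we omit it.

By the Plancherel theorem for the Weyl transform, $f\mapsto U(f)$ extends to a
bijection from $L_2(\R^d)$ onto $L_2(\R^d_\theta)$ with
\[
 \|f\|_{L_2(\R^d)}^2=\kappa\,\|U(f)\|_{L_2}^2,\qquad
 \kappa=(2\pi)^{-d/2}|\det\theta|^{1/2}.
\]
It follows that the $U(f)$ with $f\in C_c(\R^d)$ are dense in
$L_2(\R^d_\theta)$ and in $C_0(\R^d_\theta)$, and that \eqref{kernel} holds for
all $f\in L_2(\R^d)$. Integrating the squared modulus of the kernel gives
\begin{equation}\label{HS}
 \|xg(\nabla)\|_2=\|g(\nabla)x\|_2=\kappa^{1/2}\|x\|_{L_2}\|g\|_{L_2(\R^d)}
\end{equation}
for $x\in L_2(\R^d_\theta)$ and bounded $g\in L_2(\R^d)$.

Put $\partial_kx=i[D_k,x]$, so that $\partial_kU(f)=U(it_kf)$. The space
$W^{m,1}(\R^d_\theta)$ consists of those $z$ with
$\partial^\gamma z\in L_1(\R^d_\theta)$ for all $|\gamma|\le m$, and has norm
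$\sum_{|\gamma|\le m}\|\partial^\gamma z\|_{L_1}$. Let $\alpha_t$ be conjugation
by $U(-\theta^{-1}t)$, so that $\alpha_t(U(f))=U(e^{i(t,\cdot)}f)$. Since $U$ is
strongly continuous, $\alpha$ is a strongly continuous group of isometries of
$L_1(\R^d_\theta)$. For $z=U(f)\in W^{1,1}(\R^d_\theta)$ we have
\[
 \alpha_{he_k}(z)-z=\int_0^h\alpha_{re_k}(\partial_kz)\,dr,
\]
as one sees at the level of $f$. Hence, for $z\in W^{m,1}(\R^d_\theta)$, the map
$t\mapsto\alpha_t(z)$ is of class $C^m$ into $L_1(\R^d_\theta)$, with derivatives
$\alpha_t(\partial^\gamma z)$.

\subsection{The group $\SU(2)$}\label{su2 section}
Here $d=3$, $H=L_2(\SU(2))$ for the Haar probability measure, and $\A=C(\SU(2))$
acts by multiplication. Let $\lambda_l$ and $\lambda_r$ be the left and right
regular representations. Define $D_k$ by
$e^{itD_k}=\lambda_l(e^{it\sigma_k})$, where the $\sigma_k$ are the Pauli
matrices. Then $[D_j,D_k]=\pm2iD_l$ when $\{j,k,l\}=\{1,2,3\}$.

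The group is the unit sphere in $\R^4$, and $\Delta=-\sum_kD_k^2$ is its
Laplacian, which commutes with $\lambda_l$, $\lambda_r$ and the $D_k$. We have
$H=\bigoplus_{n\ge0}H_n$, where $H_n$ is the space of spherical harmonics of
degree $n$. Recall that $\dim H_n=(n+1)^2$, that $-\Delta=n(n+2)$ on $H_n$, and
that multiplication by a linear function on $\R^4$ maps $H_n$ into
$H_{n-1}\oplus H_{n+1}$. Thus $\Lambda=n+1$ on $H_n$, and
\begin{equation}\label{su2 weyl}
 \lambda N(\lambda,\Lambda^{-3})=\lambda\sum_{1\le j<\lambda^{-1/3}}j^2
 \longrightarrow\frac13,\qquad\lambda\to0.
\end{equation}
Put $R_k=D_k(-\Delta)^{-1/2}$ on $H_0^\perp$ and $R_k=3^{-1/2}$ on $H_0$. Then
$\sum_kR_k^2=1$. Since $D_k\Lambda^{-1}=R_k(1-\Lambda^{-2})^{1/2}$, we have
$q(R_k)=q(D_k\Lambda^{-1})$.

\section{Main construction}

Let $\pi_1$ be a unital representation of a unital $C^*$-algebra $\A$ on $H$. Let
$R_1,\dots,R_d$ be bounded self-adjoint operators with $\sum_kR_k^2=1$, and let
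$\Pi$ be the $C^*$-algebra generated by them and $\pi_1(\A)$. Assume the
\emph{commutator condition}
\begin{equation}\label{commutators}
 [R_j,R_k],\ [R_k,\pi_1(x)]\in\Kc(H),\qquad 1\le j,k\le d,\quad x\in\A.
\end{equation}
Put $\rho_1=q\circ\pi_1$, and let $\rho_2:C(\Sph^{d-1})\to\Qc(H)$ be the joint
functional calculus of $q(R_1),\dots,q(R_d)$. In the examples of Section
\ref{flat section}, $\rho_2=q\circ\pi_2$. By Section \ref{tensor section} there
is a $*$-homomorphism
\[
 \Theta:C(\Sph^{d-1},\A)\to q(\Pi),\qquad\Theta(x\otimes b)=\rho_1(x)\rho_2(b).
\]
It is onto, since its range is a $C^*$-algebra containing the generators.

\begin{thm}\label{main construction}
Assume \eqref{commutators}. Let $\omega_i\in\Qc(H)^*$ and $\psi_i\in\A^*$,
$i\in I$, satisfy the following conditions.
\begin{enumerate}
\item $\omega_i(\rho_1(x)\rho_2(b))=\psi_i(x)\int b$ for all $i\in I$, $x\in\A$
and $b\in C(\Sph^{d-1})$.
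\item If $x\ge0$ and $\psi_i(x)=0$ for all $i\in I$, then $x=0$.
\end{enumerate}
Then there is a unique $*$-homomorphism $\sym$ as in \eqref{symbol}. It is onto,
its kernel is $\Pi\cap\Kc(H)$, and
\[
 \omega_i(q(T))=\int_{\Sph^{d-1}}\psi_i\big(\sym(T)(s)\big)\,ds,\qquad
 T\in\Pi,\quad i\in I.
\]
\end{thm}
\begin{proof}
By (1), linearity and continuity,
\begin{equation}\label{pullback}
 \omega_i(\Theta(a))=\psi_i\Big(\int_{\Sph^{d-1}}a(s)\,ds\Big),\qquad
 a\in C(\Sph^{d-1},\A).
\end{equation}
If $\Theta(a)=0$, then $\Theta(a^*a)=0$, so $\int a(s)^*a(s)\,ds=0$ by
\eqref{pullback} and (2). The integrand is positive and continuous, so $a=0$.
Thus $\Theta$ is an isomorphism. Put $\sym=\Theta^{-1}\circ q$ and take
$a=\sym(T)$ in \eqref{pullback}. Uniqueness holds because \eqref{symbol}
prescribes $\sym$ on generators.
\end{proof}

\begin{rem}
The abstract criterion \cite[Theorem 3.3]{MSZ} assumes instead that $\Theta$ is
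injective on the algebraic tensor product, with any compact space in place of the
sphere. Then $\|\Theta(\cdot)\|$ is a $C^*$-norm on that product, hence the only
one, and $\Theta$ is again an isomorphism. Theorem \ref{main construction}
removes the need to verify this assumption in the examples.
\end{rem}

\section{The commutator condition}

\begin{lem}\label{flat commutators}
Condition \eqref{commutators} holds for the noncommutative torus and for
noncommutative Euclidean space.
\end{lem}
\begin{proof}
The $R_k$ commute. By density, it suffices to show that $K=[\pi_2(b),U(f)]$ is
compact for $f\in C_c(\Gamma)$ and $b\in C(\Sph^{d-1})$. By \eqref{kernel}, the
operator $KE_r$ has a bounded kernel of compact support, so it is
Hilbert--Schmidt. Since $[\pi_2(b),U(t)]=U(t)(b(\nabla+t)-b(\nabla))$, we have
\[
 \|K-KE_r\|\le\|f\|_{L_1(\Gamma)}
 \sup_{t\in\operatorname{supp}f,\ |u|>r}|b(u+t)-b(u)|.
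\]
This tends to $0$ as $r\to\infty$, because $b$ is uniformly continuous on the
sphere.
\end{proof}

\begin{lem}\label{su2 commutators}
Condition \eqref{commutators} holds for $\SU(2)$.
\end{lem}
\begin{proof}
We may replace $R_k$ by $D_k\Lambda^{-1}$ and compute on the span of the $H_n$.
For $j\ne k$, the operator
$[D_j\Lambda^{-1},D_k\Lambda^{-1}]=\pm2iD_l\Lambda^{-2}$ is compact.

Linear functions $f$ on $\R^4$ generate $C(\SU(2))$. For such $f$ we have
$\pi_1(f)=M_++M_-$, where $M_\pm H_n\subset H_{n\pm1}$ and
$\|M_\pm\|\le\|f\|_\infty$. So $[\Lambda,\pi_1(f)]=M_+-M_-$ is bounded, and
\[
 [D_k\Lambda^{-1},\pi_1(f)]
 =\big(\pi_1(D_kf)-D_k\Lambda^{-1}[\Lambda,\pi_1(f)]\big)\Lambda^{-1}
\]
is compact.
\end{proof}

\section{The trace formula in the three examples}

One lattice computation serves for both the torus and Euclidean space. For
$b\in C(\Sph^{d-1})$, define $G_b$ on $\ell_2(\Z^d)$ by
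\[
 G_b\delta_0=0,\qquad G_b\delta_n=b(n)|n|^{-d}\delta_n\quad(n\ne0).
\]
A \emph{shift of step} $k\in\Z^d$ is a unitary $S$ on $\ell_2(\Z^d)$ with
$S\delta_n\in\Cx\delta_{n+k}$ for all $n$. The next lemma may be compared with
the tensor product formula in \cite[Section 4]{SZ2}.

\begin{lem}\label{lattice lemma}
Let $A$ be a trace class operator on a separable Hilbert space, possibly of
finite dimension. Then $\|G_b\otimes A\|_{1,\infty}\le C\|b\|_\infty\|A\|_1$. For
every continuous normalised trace $\varphi$ and every shift $S$ of step $k\ne0$,
\[
 \varphi(G_b\otimes A)=\frac{\Tr(A)}d\int b,\qquad\varphi(SG_b\otimes A)=0.
\]
\end{lem}
\begin{proof}
Suppose first that $b>0$ and $0\ne A\ge0$. The set
$\Omega=\{u:0<|u|^d<b(u)\}$ is bounded, its boundary is null, and its volume is
$\frac1d\int b$. Since $N(\lambda,G_b)$ is the number of points of
$\lambda^{1/d}\Z^d$ in $\Omega$, the function $\lambda N(\lambda,G_b)$ is bounded
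and tends to $\frac1d\int b$ as $\lambda\to0$. If $a_j$ are the nonzero
eigenvalues of $A$, then
\[
 \lambda N(\lambda,G_b\otimes A)
 =\sum_ja_j\cdot\frac\lambda{a_j}N\Big(\frac\lambda{a_j},G_b\Big).
\]
This is at most $\|A\|_1\|G_b\|_{1,\infty}$, and it tends to
$\frac1d\Tr(A)\int b$ by dominated convergence. Lemma \ref{trace lemma}(2) gives
the first formula, which extends to all $b$ and $A$ by linearity. The general
estimate follows from $|G_b\otimes A|\le\|b\|_\infty G_1\otimes|A|$.

Finally, conjugation by $\diag\{e^{i(t,n)}\}_n\otimes1$ preserves $\varphi$ and
multiplies $SG_b\otimes A$ by $e^{i(t,k)}$. Taking $(t,k)=\pi$ gives the second
formula.
\end{proof}

\subsection{The formula on the noncommutative torus}

\begin{thm}\label{torus thm}
The symbol map \eqref{symbol} exists for $\A=C(\T^d_\theta)$. For every $T\in\Pi$
and every continuous normalised trace $\varphi$,
\[
 \varphi\big(T(1-\Delta)^{-d/2}\big)
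 =\frac1d\Big(\tau_\theta\otimes\int_{\Sph^{d-1}}\Big)(\sym(T)).
\]
\end{thm}
\begin{proof}
Comparing diagonal entries shows that $\Lambda^{-d}\in\Lc_{1,\infty}$ and
$\pi_2(b)\Lambda^{-d}-G_b\in\Kc(H)\Lambda^{-d}$. Since $\pi_1(u_n)$ is a shift of
step $n$, Lemmas \ref{trace lemma}(1) and \ref{lattice lemma}, with $A=1$ on
$\Cx$, give
\[
 \varphi\big(\pi_1(x)\pi_2(b)\Lambda^{-d}\big)=\varphi\big(\pi_1(x)G_b\big)
 =\frac1d\tau_\theta(x)\int b
\]
for $x=u_n$, and hence for all $x\in\A$. As $\tau_\theta$ is faithful, Theorem
\ref{main construction} applies with $\omega(q(T))=\varphi(T\Lambda^{-d})$ and
$\psi=\tau_\theta/d$.
\end{proof}

\subsection{The formula on $\SU(2)$}

\begin{thm}\label{su2 thm}
The symbol map \eqref{symbol} exists for $\A=C(\SU(2))$, and it identifies the
$C^*$-algebra generated by the $q(R_k)$ with $C(\Sph^2)$. For every $T\in\Pi$ and
every continuous trace $\varphi$,
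\[
 \varphi\big(T(1-\Delta)^{-3/2}\big)
 =\frac{\varphi((1-\Delta)^{-3/2})}{\Vol(\Sph^2)}
 \Big(\int_{\SU(2)}\otimes\int_{\Sph^2}\Big)(\sym(T)).
\]
\end{thm}
\begin{proof}
By \eqref{su2 weyl}, $\Lambda^{-3}\in\Lc_{1,\infty}$. The functional
$\omega_\varphi(q(T))=\varphi(T\Lambda^{-3})$ is invariant under conjugation by
$\lambda_r(g)$ and $\lambda_l(g)$, since these commute with $\Lambda$.

Conjugation by $\lambda_r(g)$ fixes each $R_k$, hence each $\rho_2(b)$, and sends
$\rho_1(f)$ to $\rho_1(\lambda_r(g)f)$. Conjugation by $\lambda_l(g)$ sends
$\sum_kv_kD_k$ to $\sum_k(O_gv)_kD_k$, where $g\mapsto O_g$ is the adjoint
representation of $\SU(2)$ onto $\mathrm{SO}(3)$. It therefore sends $\rho_2(b)$
to $\rho_2(b\circ O_g^{-1})$ for linear $b$, and so for all $b\in C(\Sph^2)$.
Averaging over $\lambda_r$ and then over $\lambda_l$, we obtain
\[
 \omega_\varphi(\rho_1(f)\rho_2(b))
 =\int_{\SU(2)}f\cdot\omega_\varphi(\rho_2(b))
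 =\int_{\SU(2)}f\cdot\frac{\varphi(\Lambda^{-3})}{\Vol(\Sph^2)}\int b.
\]
Apply Theorem \ref{main construction} to the family of all continuous traces,
with $\psi_\varphi(f)=\varphi(\Lambda^{-3})\Vol(\Sph^2)^{-1}\int_{\SU(2)}f$.
Condition (2) holds because $\varphi(\Lambda^{-3})=\frac13$ for normalised
$\varphi$, by \eqref{su2 weyl} and Lemma \ref{trace lemma}(2). In particular
$\rho_2$, being a restriction of $\Theta$, is injective.
\end{proof}

\subsection{The formula on noncommutative Euclidean space}

We say that $y\in L_1(\R^d_\theta)$ has \emph{bandwidth} $L$ if $y=U(f)$ with
$f(t)=0$ for $|t|\ge L$.

\begin{lem}\label{cube lemma}
Let $y\in L_1(\R^d_\theta)$ have bandwidth $L\ge1$, and let
$b\in C(\Sph^{d-1})$. Then
\[
 \|y\pi_2(b)\Lambda^{-d}\|_{1,\infty}\le CL^{d/2}\|y\|_{L_1}\|b\|_\infty,
\]
and for every continuous normalised trace $\varphi$,
\begin{equation}\label{plane formula}
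 \varphi\big(y\pi_2(b)\Lambda^{-d}\big)=\frac\kappa d\,\tau_\theta(y)\int b.
\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1: the block matrix of $y$.} For $n\in\Z^d$, let $P_n$ be
multiplication by the indicator function of $Q_n=Ln+[-\frac L2,\frac L2)^d$. By
\eqref{kernel}, $P_{n+k}yP_n=0$ unless $k$ lies in $F=\{-1,0,1\}^d$. The magnetic
translations
\[
 (V_n\xi)(u)=e^{-\frac i2(Ln,\theta u)}\xi(u-Ln)
\]
commute with every $U(t)$, by direct substitution, and hence with $y$. They also
satisfy $V_nP_0V_n^*=P_n$ and $V_nV_k=c_{n,k}V_{n+k}$, where $|c_{n,k}|=1$ and
$c_{n,0}=1$.

Identify $\ell_2(\Z^d)\otimes P_0H$ with $H$ by
$\delta_n\otimes\xi\mapsto V_n\xi$. The $(n+k,n)$ entry of $y$ is then
\[
 P_0V_{n+k}^*yV_nP_0=c_{n,k}A_k,\qquad A_k=V_k^*P_kyP_0.
\]
Therefore
\begin{equation}\label{blocks}
 y=\sum_{k\in F}S_k\otimes A_k,
\end{equation}
where $S_k$ is a shift of step $k$ and $S_0=1$. By polar decomposition,
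$y=y_1y_2$ with $\|y_1\|_{L_2}^2=\|y_2\|_{L_2}^2=\|y\|_{L_1}$. Now \eqref{HS} and
its polarisation give
\begin{equation}\label{block norms}
 \|A_k\|_1\le\|P_ky_1\|_2\|y_2P_0\|_2=\kappa L^d\|y\|_{L_1},\qquad
 \Tr(A_0)=\kappa L^d\tau_\theta(y).
\end{equation}

\emph{Step 2: a multiplier that is constant on cubes.} The operator
$L^{-d}G_b\otimes1$ is multiplication by the function equal to $b(n)|Ln|^{-d}$ on
$Q_n$ for $n\ne0$, and to $0$ on $Q_0$. By \eqref{blocks},
\[
 Y_b:=y\,(L^{-d}G_b\otimes1)=L^{-d}\sum_{k\in F}S_kG_b\otimes A_k.
\]
So Lemma \ref{lattice lemma} and \eqref{block norms} yield
\begin{equation}\label{model}
 \|Y_b\|_{1,\infty}\le C\|y\|_{L_1}\|b\|_\infty,\qquad
 \varphi(Y_b)=\frac\kappa d\,\tau_\theta(y)\int b.
\end{equation}

\emph{Step 3: the error.} Let $Y_1$ denote $Y_b$ for $b=1$. Then
\begin{equation}\label{three terms}
 y\pi_2(b)\Lambda^{-d}=Y_b+Y_1h(\nabla)+yP_0\pi_2(b)\Lambda^{-d},
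\end{equation}
where $h=0$ on $Q_0$ and
\[
 h(u)=b(u)\frac{|Ln|^d}{(1+|u|^2)^{d/2}}-b(n),\qquad u\in Q_n,\quad n\ne0.
\]
Since $|Ln|\le2|u|$ on $Q_n$, we have $|h|\le(2^d+1)\|b\|_\infty$. With
$P=\sum_{k\in F}P_k$, the last term of \eqref{three terms} equals
$(Py_1)(y_2\Lambda^{-d})P_0\pi_2(b)$. By \eqref{HS}, its trace norm is at most
$C(3L)^{d/2}\|y\|_{L_1}\|b\|_\infty$. Together with \eqref{model}, this proves the
estimate.

The trace $\varphi$ vanishes on the last term of \eqref{three terms}, since that
term is trace class. Each $Y_1P_n$ is trace class by \eqref{block norms}, and
hence so is $Y_1E_r$. Therefore
\[
 |\varphi(Y_1h(\nabla))|=|\varphi(Y_1(1-E_r)h(\nabla))|
 \le\|\varphi\|\,\|Y_1\|_{1,\infty}\sup_{|u|>r}|h(u)|.
\]
The cubes have a fixed size and $b$ is uniformly continuous on the sphere, so
$h(u)\to0$ as $|u|\to\infty$. Thus $\varphi(Y_1h(\nabla))=0$, and
\eqref{plane formula} follows from \eqref{model}.
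\end{proof}

A standard dyadic approximation removes the restriction on the bandwidth.

\begin{lem}\label{sobolev lemma}
Let $m>d/2$ be an integer and let $z\in W^{m,1}(\R^d_\theta)$. Then
$z\Lambda^{-d}\in\Lc_{1,\infty}$, and \eqref{plane formula} holds with $z$ in
place of $y$.
\end{lem}
\begin{proof}
Fix a Schwartz function $\eta$ such that
$\hat\eta(u)=\int_{\R^d}\eta(t)e^{i(t,u)}dt$ equals $1$ near $0$ and vanishes for
$|u|\ge1$. Put
\[
 z_j=\int_{\R^d}\eta(t)\,\alpha_{2^{-j}t}(z)\,dt\in L_1(\R^d_\theta),\qquad j\ge0.
\]
If $z=U(f)$, then $z_j=U(\hat\eta(2^{-j}\cdot)f)$, so $z_j$ has bandwidth $2^j$.
The function $\eta$ has integral $1$, and all its other moments vanish. Taylor's
formula for $t\mapsto\alpha_t(z)$ therefore gives
$\|z-z_j\|_{L_1}\le C2^{-jm}\|z\|_{W^{m,1}}$. By Lemma \ref{cube lemma},
\[
 \|(z_{j+1}-z_j)\Lambda^{-d}\|_{1,\infty}\le C2^{-j(m-d/2)}\|z\|_{W^{m,1}}.
\]
Since $z-z_n=\sum_{j\ge n}(z_{j+1}-z_j)$ in operator norm, \eqref{triangle} shows
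that $z\Lambda^{-d}\in\Lc_{1,\infty}$ and that
$\|(z-z_n)\Lambda^{-d}\|_{1,\infty}\to0$. As $\pi_2(b)$ commutes with $\Lambda$,
we may let $n\to\infty$ in \eqref{plane formula} with $y=z_n$.
\end{proof}

\begin{thm}\label{plane thm}
The symbol map \eqref{symbol} exists for $\A=\Cx+C_0(\R^d_\theta)$. Let $m>d/2$
be an integer, for example $m=d$, and let $z\in W^{m,1}(\R^d_\theta)$. For every
$T\in\Pi$ and every continuous normalised trace $\varphi$,
\[
 \varphi\big(Tz(1-\Delta)^{-d/2}\big)
 =\frac\kappa d\Big(\tau_\theta\otimes\int_{\Sph^{d-1}}\Big)
 \big(\sym(T)(z\otimes1)\big).
\]
If moreover $T=Tz$, then
\[
 \varphi\big(T(1-\Delta)^{-d/2}\big)
 =\frac\kappa d\Big(\tau_\theta\otimes\int_{\Sph^{d-1}}\Big)(\sym(T)).
\]
\end{thm}
\begin{proof}
We apply Theorem \ref{main construction} to the functionals
\[
 \omega_z(q(T))=\varphi(Tz\Lambda^{-d}),\qquad
 \psi_z(x)=\frac\kappa d\,\tau_\theta(xz),\qquad z\in W^{m,1}(\R^d_\theta).
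\]
For $f\in C_c(\R^d)$, every derivative $\partial^\gamma U(f)$ lies in
$L_2(\R^d_\theta)$, and so is bounded. By the Leibniz rule, $U(f)z$ and
$U(f)U(f)^*$ belong to $W^{m,1}(\R^d_\theta)$.

Let $x=1$ or $x=U(f)$. Since $\rho_1(x)$ commutes with $\rho_2(b)$, the trace
property and Lemma \ref{sobolev lemma} give
\[
 \omega_z(\rho_1(x)\rho_2(b))=\varphi\big(\pi_2(b)xz\Lambda^{-d}\big)
 =\varphi\big(xz\pi_2(b)\Lambda^{-d}\big)=\psi_z(x)\int b.
\]
These $x$ span a dense subspace of $\A$, and both ends are norm-continuous in
$x$. This proves condition (1).

Suppose that $x\ge0$ and $\psi_z(x)=0$ for all $z$. Taking $z=U(f)U(f)^*$ gives
$\|x^{1/2}U(f)\|_{L_2}=0$. The $U(f)$ are dense in $L_2(\R^d_\theta)$, so $x=0$.
This proves condition (2), and with it the existence of $\sym$ and the first
formula.

Finally, $z\in L_1(\R^d_\theta)\subset\A$, so $T=Tz$ implies
$\sym(T)=\sym(T)(z\otimes1)$.
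\end{proof}

Taking $T=1$ identifies the constant of \cite[Theorems 6.9 and 6.15]{MSZ} as
\[
 C(d,\theta)=\frac{\Vol(\Sph^{d-1})\,|\det\theta|^{1/2}}{d\,(2\pi)^{d/2}}.
\]

\section{Conclusion}

In each example, two computations have produced both the symbol map and the trace
formula: the compactness of commutators, and the value of the trace on a product
$\pi_1(x)\pi_2(b)$ or its analogue on $\SU(2)$. Apart from elementary operator
theory, the outside results used are the nuclearity of $C(X)$, the existence of a
Dixmier trace, the basic properties of spherical harmonics, and the Stone--von
Neumann and Plancherel theorems.

The injectivity arguments of \cite[Section 4]{MSZ} and the identification of the
sphere in \cite[Appendix B]{MSZ} are replaced by Theorem \ref{main construction}.
The symplectic invariance argument and \cite[Appendix A]{MSZ} are not needed,
because the surface measure already appears in the lattice count. The weak trace
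class property of $z(1-\Delta)^{-d/2}$ from \cite{LeSZ} and the integration
formula of \cite{SZ2}, both inputs to \cite{MSZ}, are recovered as the case $b=1$
of Lemma \ref{sobolev lemma}.

\end{document}
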